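\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{On Rigid Graphs without the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph or a binary relation is {\em rigid} if the identity is its only endomorphism. Vop\v enka, Pultr and Hedrl\'{\i}n used the axiom of choice to put a rigid relation on every set. We prove that their theorem is strictly weaker than the axiom of choice: in Cohen's first model, where even countable choice fails, every infinite set carries a rigid graph. This follows from a transfer theorem provable in ZF.

We also prove in ZF that every set of sets of ordinals carries a relation with no non-trivial automorphism. Thus the Kinna--Wagner principle implies the rigid relation principle of Hamkins and Palumbo.
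\end{abstract}

\section{Introduction and Statement of Results}

Let $R$ be a binary relation on a set $X$. An {\em endomorphism} of $R$ is a mapping $f:X\to X$ such that
\[
(x,y)\in R\ \Longrightarrow\ (f(x),f(y))\in R .
\]
We call $R$ {\em rigid} if its only endomorphism is the identity, and {\em asymmetric} if its only automorphism is the identity. A graph is a symmetric irreflexive relation. We work in ZF unless stated otherwise.

Vop\v enka, Pultr and Hedrl\'{\i}n \cite{VPH} proved in 1965 that the axiom of choice (AC) implies

\medskip
(SRR) {\em Every set carries a rigid relation.}
\medskip

On infinite sets the relation can be taken to be a graph, see \cite{HePu,N}. Hamkins and Palumbo \cite{HP} introduced the weaker principle

\medskip
(RR) {\em Every set carries an asymmetric relation.}
\medskip

(In \cite{HP,HT} our ``asymmetric'' is called ``rigid'' and our ``rigid'' is called ``strongly rigid''. This explains the abbreviations.) They showed that RR is not provable in ZF and does not imply AC. For the latter they proved in ZF that every subset of $2^\omega\times\alpha$, for $\alpha$ an ordinal, carries an asymmetric relation. The deductive strength of RR and SRR was studied further by Howard and Tachtsis \cite{HT}.

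We consider two questions about the strength of these principles. As far as we know, neither has been answered.

\medskip
{\em Problem A.} Does the Vop\v enka--Pultr--Hedrl\'{\i}n theorem imply AC?

\medskip
{\em Problem B.} Does RR follow from the Kinna--Wagner principle \cite{KW}, which says that every set can be injected into the power set of an ordinal?
\medskip

The answer to Problem A is negative, even for graphs.

\begin{theorem}\label{cohen}
In Cohen's first model SRR holds, and every infinite set carries a rigid graph. Hence, if ZF is consistent, these statements do not imply the axiom of countable choice.
\end{theorem}

The obstacle is that a set may have no infinite well-orderable subset. There is then no room in it for a fixed rigid graph whose vertices could serve as names for the other points. We show that a well-ordered {\em quotient} serves just as well.

\begin{theorem}\label{transfer}
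Let $\kappa$ be an infinite initial ordinal which carries a rigid relation. Suppose that $X$ can be mapped onto $\kappa$ and can be injected into $2^\kappa$. Then $X$ carries a rigid graph.
\end{theorem}

For $\kappa=\omega$ the hypotheses can be verified outright.

\begin{corollary}\label{reals}
Every infinite set of reals carries a rigid graph.
\end{corollary}

The answer to Problem B is positive. For a non-empty set $X$, denote by $\Theta(X)$ the least non-zero ordinal onto which $X$ cannot be mapped.

\begin{theorem}\label{ordinals}
Let $X$ be a set which can be injected into the power set of an ordinal.

$i.$ $X$ carries an asymmetric relation.

$ii.$ Suppose that $X$ is infinite, that $\Theta(X)$ is regular, and that every ordinal below $\Theta(X)$ carries a rigid relation. Then $X$ carries a rigid graph.
\end{theorem}

\begin{corollary}
The Kinna--Wagner principle implies RR.
\end{corollary}

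Part $i.$ contains the ZF theorem of \cite{HP} quoted above, since $2^\omega\times\alpha$ can be injected into the power set of an ordinal.

Section 2 gives the classical constructions on well-ordered sets in a form which shows where choice is needed. Theorem \ref{transfer} is proved in Section 3. In Section 4 we derive Corollary \ref{reals} and Theorem \ref{cohen}, and in Section 5 we prove Theorem \ref{ordinals}. Section 6 discusses the hypotheses.

\section{Rigid Graphs on Well-Ordered Sets}

The ideas of this section are known. Replacing the tuples of a relation by copies of a finite graph goes back to Hedrl\'{\i}n and Pultr \cite{HePu}. For replacement graphs built from triangles see \cite[Chapter 4]{HN}. Lemma \ref{vph} is the argument of \cite{VPH}.

Let $J$ be the graph on $\{0,1,\ldots,30\}$ whose edges are the pairs $\{i,j\}$ with $0<|i-j|\le 2$, together with $\{0,28\}$ and $\{0,30\}$. Its triangles are
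\[
T_i=\{i,i+1,i+2\}\quad(0\le i\le 28),\qquad T_{29}=\{28,30,0\}.
\]
Every edge lies in a triangle. Distinct triangles $T_i,T_j$ share an edge exactly when $|i-j|=1$.

\begin{lemma}\label{gadget}
$J$ is rigid.
\end{lemma}

\begin{proof}
The graph $J$ is not $3$-colorable, because the triangles $T_0,\ldots,T_{28}$ force the adjacent vertices $0$ and $30$ to have the same color. The graph formed by the edges of $T_0,\ldots,T_{28}$ is $3$-colorable, by residues modulo $3$. So is the graph formed by the edges of $T_1,\ldots,T_{29}$: here give $0$ the color of $29$.

An endomorphism $f$ maps triangles to triangles, and it maps consecutive triangles to equal or consecutive ones. So the indices of the image triangles form an interval. By the previous paragraph this interval contains both $0$ and $29$. Hence $f$ is an automorphism, and it either fixes every $T_i$ or reverses their order.

The only vertex of degree $5$ is $28$, and it lies in $T_{29}$ but not in $T_0$. Thus every $T_i$ is fixed setwise. Distinct vertices lie in distinct sets of triangles, so $f$ is the identity.
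\end{proof}

Let $Y$ be a well-orderable set of infinite cardinality $\kappa$, and let $2\le k\le5$. A {\em rigid system} on $Y$ is a set $R$ of $k$-tuples from $Y$, each with distinct entries, such that the identity is the only mapping $Y\to Y$ which sends $R$ into $R$.

Every element of $Y$ then occurs in a tuple, since otherwise it could be moved. It follows that $|R|=\kappa$. A rigid binary relation on $Y$ is a rigid system, because a loop would give a constant endomorphism.

\medskip
{\bf Definition of $F(R)$:}
Call the first $k$ of the vertices $3,6,9,12,15$ the {\em terminals} of $J$. For each $r\in R$ take a copy $J_r$ of $J$ and identify its terminals, in order, with the entries of $r$. The other vertices of $J_r$ belong to $J_r$ alone and are called {\em inner}. The union of these copies is the graph $F(R)$. The copy of the vertex $21$ in $J_r$ is called the {\em tip} of $J_r$.
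\medskip

The vertex set of $F(R)$ is well-orderable and has cardinality $\kappa$. The following two properties are immediate:

\medskip
(F1) Every edge of $F(R)$ lies in a triangle.

(F2) Every vertex at distance at most $2$ from the tip of $J_r$ is an inner vertex of $J_r$.

\begin{lemma}\label{frame}
$F(R)$ is rigid.
\end{lemma}

\begin{proof}
The terminals of $J$ are pairwise non-adjacent. So every edge of $F(R)$ has an inner end and belongs to exactly one copy, and every triangle lies in one copy.

Let $f$ be an endomorphism. Consecutive triangles of $J_r$ share an edge, so $f$ maps $J_r$ into a single copy $J_s$. By Lemma \ref{gadget} it does so by the canonical isomorphism. In particular $f$ sends the tuple $r$ to the tuple $s$.

Thus $f$ maps $Y$ into $Y$ and $R$ into $R$, and so it is the identity on $Y$. Then $s=r$ for every $r$, and $f$ is the identity.
\end{proof}

A {\em ladder system} on $\kappa$ is a function $\ell$ with the following property. Whenever $\omega<\delta\le\kappa$ and $\delta$ has cofinality $\omega$, the sequence $\ell(\delta,0),\ell(\delta,1),\ldots$ is strictly increasing, consists of infinite ordinals, and has supremum $\delta$.

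\begin{lemma}\label{vph}
An infinite initial ordinal $\kappa$ with a ladder system carries a rigid graph. In particular $\omega$ carries a rigid graph.
\end{lemma}

\begin{proof}
By Lemma \ref{frame} it suffices to find a rigid system on $Y=\{\alpha:\alpha\le\kappa+\omega\cdot3\}$. Extend the ladder system by
\[
\ell(\kappa+\omega\cdot(j+1),\,n)=\kappa+\omega\cdot j+n\qquad(j=0,1,2).
\]
Also put $\ell(\omega,n)=g(n)$, where $g(0)=3$, $g(1)=2$ and $g(n)=n+2$ for $n\ge2$. Let $L$ be the set of all triples $(n,\ell(\delta,n),\delta)$. Each of them has distinct entries.

Let $R$ consist of all tuples $(\alpha,\beta,n,\gamma,\delta)\in Y^5$ with distinct entries such that $\alpha<\beta$ and $(n,\gamma,\delta)\in L$. Every pair $\alpha<\beta$ and every triple in $L$ extends to such a tuple. So a mapping $f:Y\to Y$ which preserves $R$ is strictly increasing and preserves $L$.

We first show that $f$ fixes the natural numbers. These are exactly the first entries of the triples in $L$, so $f$ maps natural numbers to natural numbers. The triple $(f(n),f(g(n)),f(\omega))\in L$ has a finite middle entry. Hence $f(\omega)=\omega$ and $f(g(n))=g(f(n))$. The only pair $m<n$ with $g(m)>g(n)$ is $(0,1)$, so $f(0)=0$. Thus $f$ fixes the unbounded sequence $0,g(0),g^2(0),\ldots$. Being strictly increasing, it fixes every natural number.

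Now suppose that $f(\alpha)\ne\alpha$ for some $\alpha$. Then $\omega<\alpha<f(\alpha)<f^2(\alpha)<\cdots$. Let $\delta\in Y$ be the supremum of this sequence. Ordinals below $\delta$ are mapped below $\delta$. Since $f$ preserves $L$,
\[
\ell(f(\delta),n)=f(\ell(\delta,n))<\delta\qquad(n<\omega).
\]
Taking the supremum gives $f(\delta)\le\delta$, and so $f(\delta)=\delta$. The same equation now says that every $\ell(\delta,n)$ is fixed. Choose $n$ with $\ell(\delta,n)>\alpha$. All the iterates $f^j(\alpha)$ lie below $\ell(\delta,n)$, contrary to the definition of $\delta$.
\end{proof}

\section{Proof of Theorem \ref{transfer}}

We use two kinds of edges. Edges of the first kind lie in triangles and edges of the second kind do not, so an endomorphism must preserve the first kind. This is a standard device. It appears for example in the sandwich construction of Ne\v set\v ril and Shelah \cite[Section 5]{NS}.

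We may assume that $X\subseteq2^\kappa$. Let $R$ be a rigid relation on $\kappa$, let $F=F(R)$, and let $V$ be the vertex set of $F$. Fix a well-ordering of $V$, a surjection $\pi:X\to V$, and an injection $b:V\times\kappa\times2\to\kappa$. List the copies of $J$ in $F$ without repetition as $J_{m,\alpha}$, where $1\le m<\omega$ and $\alpha<\kappa$. Only finitely many choices have been made.

Give the terminals {\em level} $0$ and the inner vertices of $J_{m,\alpha}$ level $m$. For a vertex $v$ of level $m$, and for $\xi<\kappa$ and $i<2$, put
\[
p(v,\xi,i)=\mbox{the tip of }J_{m+1,\,b(v,\xi,i)}.
\]
The mapping $p$ is injective. Let $F^+$ be obtained from $F$ by adding all the edges $\{v,p(v,\xi,i)\}$. We call these edges {\em new}. By (F2), none of them is an edge of $F$.

\medskip
{\bf Claim 1:} No new edge lies in a triangle of $F^+$.

\begin{proof}
Let $v$ have level $m$ and let $t=p(v,\xi,i)$. Let $u\ne v$ be a neighbor of $t$ in $F^+$. As $p$ is injective, there are two possibilities.

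Suppose that $u$ is a neighbor of $t$ in $F$. Then $u$ is not a tip, so its new edges lead to level $m+2$. By (F2), its neighbors in $F$ have level $m+1$.

Otherwise $u=p(t,\eta,j)$ for some $\eta$ and $j$. Then $u$ is a tip of level $m+2$, and its neighbors have level $m+1$, $m+2$ or $m+3$.

In neither case is $u$ adjacent to $v$.
\end{proof}

{\bf Definition of $G$:}
The vertex set of $G$ is $X$. Its edges are

$i.$ the {\em frame edges} $\{x,y\}$, where $\{\pi(x),\pi(y)\}$ is an edge of $F$;

$ii.$ the {\em code edges} $\{x,y\}$, where $\pi(y)=p(\pi(x),\xi,x(\xi))$ for some $\xi<\kappa$.

\medskip
Let $f$ be an endomorphism of $G$. We prove that it is the identity.

\medskip
{\bf Claim 2:} $\pi(f(x))=\pi(x)$ for every $x\in X$.

\begin{proof}
The mapping $\pi$ is a homomorphism $G\to F^+$ which sends code edges to new edges. By Claim 1, no code edge lies in a triangle of $G$. Every frame edge does, by (F1) and because $\pi$ is onto. Hence $f$ sends frame edges to frame edges.

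For $v\in V$ consider the non-empty set
\[
S_v=\{\pi(f(x)) : x\in X,\ \pi(x)=v\}\subseteq V .
\]
If $\{u,v\}$ is an edge of $F$, then every element of $S_u$ is adjacent in $F$ to every element of $S_v$.

We may be unable to select points from the fibers of $\pi$, but we can select from the sets $S_u$. Given $v\in V$ and $w\in S_v$, put $\varphi(v)=w$, and put $\varphi(u)=\min S_u$ for $u\ne v$. Then $\varphi$ is an endomorphism of $F$. Lemma \ref{frame} gives $w=v$. Thus $S_v=\{v\}$.
\end{proof}

Finally let $x\in X$ and $\xi<\kappa$. Put $v=\pi(x)$ and $t=p(v,\xi,x(\xi))$, and take any $y$ with $\pi(y)=t$. Then $\{x,y\}$ is an edge of $G$, and hence so is $\{f(x),f(y)\}$. By Claim 2 the latter projects to the new edge $\{v,t\}$, so it is a code edge.

The level of $t$ exceeds that of $v$. Therefore $t=p(v,\eta,f(x)(\eta))$ for some $\eta<\kappa$. As $p$ is injective, $\eta=\xi$ and $f(x)(\xi)=x(\xi)$. This holds for every $\xi$, so $f(x)=x$. \qed

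\section{Sets of Reals and Cohen's Model}

\begin{proof}[Proof of Corollary \ref{reals}]
Let $X\subseteq2^\omega$ be infinite. Define $z\in2^\omega$ digit by digit, always taking the least digit for which infinitely many elements of $X$ extend the resulting finite sequence.

For $x\in X\setminus\{z\}$ consider the first place at which $x$ differs from $z$. This function takes arbitrarily large values, so $X$ can be mapped onto $\omega$. Apply Lemma \ref{vph} and Theorem \ref{transfer} with $\kappa=\omega$.
\end{proof}

Let $M$ be a model of $\mathrm{ZFC}+V=L$, and let $M[H]$ be obtained by adding countably many Cohen reals. Let $A\subseteq2^\omega$ be the set of these reals. Cohen's first model $N$ is the symmetric submodel of $M[H]$ given by all permutations of the added reals, with finite supports. We use the following published facts, see \cite{HL} and \cite[Sections 5.3 and 5.5]{J}.

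\medskip
$i.$ $N$ is a model of ZF and $M\subseteq N\subseteq M[H]$.

$ii.$ In $N$ the set $A$ is infinite and has no countably infinite subset. In particular countable choice fails in $N$.

$iii.$ (Halpern and L\'evy) In $N$ every set can be injected into $[A]^{<\omega}\times\alpha$ for some ordinal $\alpha$.

\begin{proof}[Proof of Theorem \ref{cohen}]
Cohen forcing preserves cofinalities. Hence an ordinal of cofinality $\omega$ in $N$ has cofinality $\omega$ in $M$, and the ladder systems of $M$ remain ladder systems in $N$. By Lemma \ref{vph}, applied in $N$, every infinite initial ordinal carries a rigid graph there.

Work in $N$, and let $X$ be infinite. A finite set of reals is coded by a single real, using its lexicographically increasing enumeration. So by $iii.$ we may assume that $X\subseteq2^\omega\times\alpha$. Let $I\subseteq\alpha$ be the projection of $X$.

If $I$ is finite, then $X$ can be injected into $2^\omega$, and Corollary \ref{reals} applies. If $I$ is infinite, put $\kappa=|I|$. Then $X$ can be mapped onto $\kappa$. It can be injected into $2^\omega\times\kappa$, and hence into $2^\kappa$. Now Theorem \ref{transfer} applies.

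On a finite set a strict linear order is rigid. So SRR holds in $N$, while countable choice fails by $ii.$
\end{proof}

\section{Sets of Sets of Ordinals}

We prove Theorem \ref{ordinals}. Assume that $X\subseteq2^\lambda$ for an ordinal $\lambda$. For distinct $x,y\in X$, let $\Delta(x,y)$ be the first place at which they differ.

A {\em node} of {\em height} $\xi<\lambda$ is a set $Q=\{x\in X:x\res\xi=s\}$, where $s\in2^\xi$, for which both {\em halves}
\[
Q^i=\{x\in Q:x(\xi)=i\}\qquad(i=0,1)
\]
are non-empty. The height is determined by $Q$, being the first place at which its elements do not all agree. Any two distinct points lie in opposite halves of exactly one node. A half with at least two points is a node of greater height, and every node is a half of at most one node.

For part $i.$ we define a relation from which the halves of each node can be recovered. The way they are recovered is familiar from the modular decomposition of graphs \cite{G}.

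\begin{proof}[Proof of Theorem \ref{ordinals}, $i$]
Assign to each node $Q$ a {\em type} $\tau(Q)\in\{0,1,2\}$. Finite nodes have type $1$. For infinite nodes proceed by recursion on the height. If $Q=P^i$ for a node $P$, put
\[
\tau(Q)\equiv\tau(P)+1+i\pmod 3 .
\]
Otherwise put $\tau(Q)=0$. Thus an infinite node and its infinite halves have pairwise different types.

Define a relation $E$ on $X$ as follows. For a node $Q$ and points $x\in Q^0$, $y\in Q^1$, include neither of the pairs $(x,y),(y,x)$ if $\tau(Q)=0$. Include only $(x,y)$ if $\tau(Q)=1$, and include both if $\tau(Q)=2$. On a finite node, $E$ is the strict lexicographic order.

A {\em split of type $j$} of a set $Z\subseteq X$ is a partition of $Z$ into two non-empty parts such that, whenever $x$ and $y$ lie in different parts, exactly $j$ of the pairs $(x,y),(y,x)$ belong to $E$. The halves of a node $Q$ form a split of type $\tau(Q)$. Any two partitions of $Z$ into two non-empty parts separate a common pair of points, because a complete bipartite graph is connected. Hence

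\medskip
$(*)$ no set has splits of two different types.
\medskip

Let $f$ be an automorphism of $E$. We show by induction on $\xi\le\lambda$ that $f(x)\res\xi=x\res\xi$ for all $x\in X$. Only the successor step needs an argument.

Assume the statement for $\xi$, and fix $x\in X$. The set $Q=\{y\in X:y\res\xi=x\res\xi\}$ is mapped onto itself by $f$. If all its elements agree at $\xi$, there is nothing to prove. Otherwise $Q$ is a node of height $\xi$, and we must show that its halves are preserved. This is clear if $Q$ is finite, since a finite linear order is asymmetric.

Let $Q$ be infinite. The sets $f[Q^0]$ and $f[Q^1]$ form a split of $Q$ of type $\tau(Q)$. An infinite half of $Q$ has a split of another type, so by $(*)$ it cannot meet both of these sets.

{\rm Case 1.} Both halves are infinite. Then $f$ either preserves them or exchanges them. An exchange would carry a split of type $\tau(Q^0)$ to a split of $Q^1$, contradicting $(*)$.

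{\rm Case 2.} One half, say $Q^i$, is finite. The infinite half cannot be contained in the finite set $f[Q^i]$, so it is disjoint from it. Hence $f[Q^i]\subseteq Q^i$, and equality holds by finiteness.

This completes the induction, and $f$ is the identity.
\end{proof}

For part $ii.$ we attach an ordinal to every point and use it to shorten the sequences.

\begin{proof}[Proof of Theorem \ref{ordinals}, $ii$]
For $x\in X$ let
\[
D(x)=\{\Delta(x,y):y\in X,\ y\ne x\},
\]
and let $h(x)$ be the order type of $D(x)$. The set $X$ can be mapped onto $D(x)$, so $h(x)<\Theta(X)$. The range of $h$ is itself an image of $X$, so its order type is also less than $\Theta(X)$. By regularity there is $\delta<\Theta(X)$ such that $h(x)\le\delta$ for all $x$.

Define $\hat x\in2^\delta$ by listing the values of $x$ at the places in $D(x)$, in increasing order of the places, and padding with zeros. If $\xi=\Delta(x,y)$, then $\xi\in D(x)\cap D(y)$ and $D(x)\cap\xi=D(y)\cap\xi$. So the values $x(\xi)$ and $y(\xi)$ are listed at the same position, and $\hat x\ne\hat y$.

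Thus $X$ can be injected into $2^\delta$, and in particular $\delta$ is infinite. Put $\kappa=|\delta|$. Since $\kappa<\Theta(X)$, the set $X$ can be mapped onto $\kappa$, and $\kappa$ carries a rigid relation. Theorem \ref{transfer} finishes the proof.
\end{proof}

\section{Concluding Remarks}

{\bf 1.} The assumption in Theorem \ref{transfer} that $\kappa$ carries a rigid relation cannot be dropped, provided the axiom of determinacy is consistent with ZF.

Under that axiom every relation $R$ on $\omega_1$ lies in $L[a]$ for some real $a$, and $a^\#$ exists, see \cite{Ka}. So $R$ is definable in $L[a]$ from $a$ and finitely many Silver indiscernibles. Take $\omega$ consecutive countable indiscernibles not used in the definition, shift each to the next, and fix all the others. This gives an elementary embedding of $L[a]$ into itself which fixes $R$ and $\omega_1$. Its restriction to $\omega_1$ is a non-trivial endomorphism of $R$.

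In particular ``asymmetric'' cannot be replaced by ``rigid'' in Theorem \ref{ordinals}, $i.$

\medskip
{\bf 2.} We do not know whether the regularity of $\Theta(X)$ is needed in Theorem \ref{ordinals}, $ii.$ If it is not, then under the Kinna--Wagner principle SRR is equivalent to its restriction to ordinals. Our results also leave undecided whether RR implies SRR.

\end{document}
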